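\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemme}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\id}{\mathrm{id}}
\newenvironment{pf}{\medskip\noindent{\it Proof.}}{\hfill$\Box$\medskip}

\title{\bf Stable norms for conservation laws\\ in several space dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that a multidimensional system of conservation laws with a curved, genuinely nonlinear mode, such as the compressible Euler equations, is not Lipschitz stable in any norm that is continuous on smooth functions. This holds for arbitrarily short times and for smooth periodic solutions arbitrarily close to a constant in $W^{1,p}$, for every finite $p$. For nondegenerate scalar laws in dimension at least two, we prove that the multiples of the $L^1$ norm are the only contractive norms.
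\end{abstract}

\vspace{6mm}

By Kru\v zkov's theorem \cite{K}, two entropy solutions to a scalar conservation law never move apart in $L^1$. In one space dimension this estimate has several relatives. Bolley, Brenier and Loeper \cite{BBL} found that the Wasserstein distances between the derivatives of monotone solutions are contracted too. For strictly hyperbolic systems with data of small variation, the $L^1$ distance grows at most by a constant factor (see \cite{BLY}).

For systems in several dimensions, the spaces $L^1$ and $BV$ are excluded by the results of Brenner \cite{Br} and Rauch \cite{R}, and finding a substitute is a long-standing problem (see \cite{Ch} for instance). One may hope for a better adapted norm, perhaps a weak one like those which underlie the Wasserstein distances.

We show that no such norm exists as soon as the system carries genuinely nonlinear waves that diffract, as sound waves do. We also show that for scalar laws in several dimensions there is no alternative to Kru\v zkov's norm.

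\section{Introduction to the results}

Let $d\geq2$ and $\T^d=(\R/2\pi\Z)^d$. Given smooth maps $f_1,\dots,f_d$ from an open set $\Omega\subset\R^n$ to $\R^n$, we study
\begin{equation}\label{law}
\partial_tu+\sum_{j=1}^d\partial_jf_j(u)=0,\qquad x\in\T^d .
\end{equation}
The system is assumed symmetrizable: there is a symmetric positive definite matrix $S(u)$, smooth in $u$, such that each $S(u)Df_j(u)$ is symmetric. This is the case if there is an entropy with positive definite Hessian. We write $M(u,\xi)=\sum_j\xi_jDf_j(u)$.

Only $C^\infty$ solutions will be used. The obstructions below therefore apply to any notion of admissible solution that includes them.

\begin{defi}
Let $E$ be the space of smooth functions from $\T^d$ to $\R^n$ with zero mean. By a \emph{norm} we always mean a norm $N$ on $E$ which is bounded above by a multiple of the $C^\nu$ norm for some integer $\nu$.
\end{defi}

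This covers Lebesgue and Orlicz norms, Sobolev and Besov norms of any positive or negative order, and their weighted or anisotropic variants. No invariance, locality or scaling property is assumed. We are interested in the estimate
\begin{equation}\label{stab}
N(u(t)-v(t))\leq C\,N(u(0)-v(0))
\end{equation}
for smooth solutions $u$ and $v$ on $[0,t]\times\T^d$ with the same mean.

\begin{defi}\label{defstable}
The system is \emph{locally stable in $N$} at $c\in\Omega$ if there are $p\in[1,\infty[$, $R>0$, $T>0$ and $C\geq1$ such that \eqref{stab} holds whenever $t\leq T$ and
$$
\|u(s)-c\|_{W^{1,p}}<R,\qquad \|v(s)-c\|_{W^{1,p}}<R\qquad\text{for all }s\in[0,t].
$$
\end{defi}

This is a weak requirement. For large $p$ and small $R$, it only concerns solutions already known to remain small in amplitude, in total variation and in a H\"older norm of exponent close to $1$.

\begin{defi}
The system has a \emph{curved genuinely nonlinear mode} at $c$ if, for some $\xi\neq0$, the matrix $M(c,\xi)$ has a simple eigenvalue, with eigenvector $r$, whose smooth branch $\lambda(u,\xi)$ satisfies
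$$
D_u\lambda(c,\xi)\cdot r\neq0,\qquad D^2_\xi\lambda(c,\xi)\neq0 .
$$
\end{defi}

Our main result is the following.

\begin{theo}\label{main}
A system with a curved genuinely nonlinear mode at $c$ is not locally stable at $c$ in any norm.
\end{theo}

None of the assumptions can be dropped. Linear systems may have curved modes and are stable in $L^2$. Scalar laws may be genuinely nonlinear and are stable in $L^1$. If $p=\infty$ were allowed in Definition \ref{defstable}, every symmetrizable system would be locally stable in $L^2$, by the classical energy estimate.

Since the acoustic eigenvalue of a gas with density $\rho$, velocity $\mathbf v$ and pressure $P(\rho)$ is $\mathbf v\cdot\xi+\sqrt{P'(\rho)}\,|\xi|$, we obtain in particular

\begin{cor}\label{euler}
In dimension $d\geq2$, the isentropic Euler equations are not locally stable in any norm at a state where $\rho>0$, $P'>0$ and $\rho P''+2P'\neq0$.
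\end{cor}

The closest earlier results are those of Brenner and Rauch. By \cite{Br}, a constant coefficient symmetric system is well posed in $L^q$, $q\neq2$, only if its matrices commute. Rauch \cite{R} deduced, by linearization at a constant state, that $BV$ estimates for \eqref{law} force the $Df_j(c)$ to commute. Dafermos \cite{D} obtained $L^q$ estimates for two equations under this condition. Linearization at a constant state cannot exclude $L^2$, nor any $H^s$. Theorem \ref{main} shows that Rauch's condition is nevertheless necessary whatever the norm:

\begin{cor}\label{commute}
Assume that for some $\xi$ all the eigenvalues of $M(c,\xi)$ are simple and genuinely nonlinear. If the system is locally stable at $c$ in some norm, then the matrices $Df_1(c),\dots,Df_d(c)$ commute.
\end{cor}

For scalar laws a stable norm exists, and the question is whether there are others.

\begin{theo}\label{scalar}
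Let $n=1$, let $f=(f_1,\dots,f_d)$, and assume that the vectors $f''(c)$, $c\in\Omega$, span $\R^d$. If a norm $N$ satisfies \eqref{stab} for all $t\geq0$ and all smooth solutions with the same mean, then $N$ is equivalent to the $L^1$ norm on $E$. If $C=1$, it is a constant multiple of the $L^1$ norm.
\end{theo}

This is false for $d=1$, where the oscillation of a primitive of $u-v$ is also nonincreasing. Theorem \ref{scalar} is in the spirit of the uniqueness theorems for Hofer's metric \cite{BO} and for the Fisher--Rao metric \cite{BBM}, in which invariance under a group of diffeomorphisms is a hypothesis. For two equations in one dimension, contractive metrics of the form $\int D(u,v)\,dx$ were ruled out by Temple \cite{T}.

\medskip

Both theorems start from the same remark. A norm sees the difference of two solutions but not the solutions themselves, so the same perturbation can be carried successively by several different solutions, at the price of a factor $C$ each time. To prove Theorem \ref{main} we compress a perturbation with a simple wave, let it diffract, and expand it with another simple wave. From these operations we build, with a fixed number of factors, an operator which has an arbitrarily large \emph{eigenvalue}. This gives a lower bound on $C$ that does not depend on the norm.

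Section \ref{secnorms} contains two preliminary facts, and Section \ref{secscalar} treats scalar laws. In Section \ref{secwaves} we reduce Theorem \ref{main} to a question about explicit operators on the line, which is settled in Section \ref{secproof}. Section \ref{secext} deals with irrotational flows and with Wasserstein distances.

\section{Norms and linearized equations}\label{secnorms}

We write $\tau_hw=w(\cdot-h)$, and $\Phi_\#w$ for the image of the density $w$ by a diffeomorphism $\Phi$, so that $\int\psi\,\Phi_\#w=\int(\psi\circ\Phi)\,w$. Given a norm $N$, we set for $w\in E+iE$
$$
[w]=\sup_{h\in\T^d,\ \vartheta\in\R}N\bigl(\mathrm{Re}\,(e^{i\vartheta}\tau_hw)\bigr).
$$
This is a translation invariant complex norm, continuous for the $C^\infty$ topology, and $[w]=\sup_hN(\tau_hw)$ if $w$ is real. Using Riemann sums, we see that it satisfies the triangle inequality for integrals of families which are continuous in $C^\infty$. In particular, for smooth $\kappa$ and $k\in\Z^d\setminus\{0\}$,
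\begin{equation}\label{conv}
[\kappa*w]\leq\|\kappa\|_{L^1}[w],\qquad [\hat w(k)e^{ik\cdot x}]\leq[w].
\end{equation}

\begin{lemme}\label{lin}
Let $u$ be a smooth solution on $[0,t]$, and let $w$, with values in $E+iE$, solve
\begin{equation}\label{linear}
\partial_tw+\sum_j\partial_j(Df_j(u)w)=0 .
\end{equation}
Assume either the hypothesis of Theorem \ref{scalar}, or that the system is locally stable in $N$ and that $t$ and $u$ satisfy the restrictions of Definition \ref{defstable}. Then $[w(t)]\leq C[w(0)]$, and $N(w(t))\leq CN(w(0))$ if $w$ is real.
\end{lemme}

\begin{pf}
Let $w$ be real. By the energy estimates for symmetrizable systems (see \cite[Chapter 2]{M}), for small $a$ the solution $v$ with datum $u(0)+aw(0)$ exists on $[0,t]$, and $v=u+aw+O(a^2)$ in every Sobolev norm. The pair $(u,v)$ satisfies \eqref{stab}. Dividing by $a$ and letting $a\to0$ gives the bound on $N(w(t))$. For the other bound, apply this to $\tau_hu$ and $\mathrm{Re}\,(e^{i\vartheta}\tau_hw)$.
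\end{pf}

\section{The case of scalar laws: Theorem \ref{scalar}}\label{secscalar}

We fix a basis $e_i=f''(c_i)$, $1\leq i\leq d$, of $\R^d$. A \emph{shear along $e_i$} is a diffeomorphism $\Phi(x)=x+g(x)e_i$ of $\T^d$, where $g$ is smooth and $1+e_i\cdot\nabla g>0$.

\begin{lemme}\label{shear}
For $w\in E$ we have $N(w)\leq[w]\leq C^dN(w)$, and $[\Phi_\#w]\leq C[w]$ for every shear $\Phi$.
\end{lemme}

\begin{pf}
Lemma \ref{lin} with $u=c$ gives $N(\tau_hw)\leq CN(w)$ for $h=tf'(c)$, $t\geq0$. The closure of this half-line in $\T^d$ contains the whole line, so the bound holds for all real $t$. The vectors $f'(c)$ span $\R^d$, hence any translation is a product of $d$ such ones. This proves the first assertion.

Now let $\Phi=\id+ge_i$, $u^0=c_i+\delta g$ and $X_t(x)=x+tf'(u^0(x))$. For small $\delta>0$ the Jacobian $1+t\delta f''(u^0)\cdot\nabla g$ of $X_t$ is positive for $0\leq t\leq1/\delta$. On this interval $u^0\circ X_t^{-1}$ is a smooth solution, and \eqref{linear} is solved by $(X_t)_\#w$. Thus $[(X_{1/\delta})_\#w]\leq C[w]$. Since $X_{1/\delta}-f'(c_i)/\delta$ tends to $\Phi$ in $C^\infty$ as $\delta\to0$, the second assertion follows.
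\end{pf}

\subsection{Equivalence with the $L^1$ norm}

We use the coordinates $x=\sum y_ie_i$ on a cube $Q=\{\max|y_i|<2a\}$, with $a$ so small that its closure embeds in $\T^d$.

We begin with the upper bound. Let $\rho$ and $\rho'$ be smooth probability densities, supported in $Q'=\{\max|y_i|<a\}$ and outside $\overline Q$ respectively. For $0<\eps<1$ there is a shear along $e_i$ which multiplies $y_i$ by $\eps$ on $Q'$ and is the identity outside $Q$. The product of these $d$ shears fixes $\rho'$ and sends $\rho$ to an approximate identity $\rho_\eps$, so that $[\rho_\eps-\rho']\leq C^d[\rho-\rho']$. For $w\in E$ we have $w*\rho_\eps=w*(\rho_\eps-\rho')+w*(\rho'-(2\pi)^{-d})$. Applying \eqref{conv} and letting $\eps\to0$, we get
\begin{equation}\label{upper}
[w]\leq\bigl(C^d[\rho-\rho']+[\rho'-(2\pi)^{-d}]\bigr)\|w\|_{L^1}.
\end{equation}

For the lower bound, two shears are enough. Let $\psi(x)=\sin(k\cdot x)$, with $k\in\Z^d$ and $k\cdot e_2>0$. By \eqref{conv} there is $C_1$ such that $|\int\psi w|\leq C_1[w]$ on $E$. Choose smooth $1$-periodic functions $b$ and $G$ with
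$$
G'>-1,\qquad\int_0^1b(s+G(s))\,ds>\int_0^1b(s)\,ds,
$$
and $\chi\in C_c^\infty(Q)$ with $\chi(0)>0$. Set
$$
H(y,\alpha)=\int_0^1\psi\bigl(y+\chi(y)\,b(s+\alpha G(s))\,e_2\bigr)\,ds .
$$
After multiplying $\chi$ by a small positive constant, two properties hold. First, $\Phi_2(y)=y+\chi(y)b(y_1/\eps)e_2$ is a shear for every $\eps>0$. Second, by a Taylor expansion of $\psi$, $H(y,1)-H(y,0)\geq h_0>0$ on some ball $Q''\Subset Q$ centred at $0$.

Given $\alpha\in C_c^\infty(Q;[0,1])$, the map $\Phi_1(y)=y+\eps\alpha(y)G(y_1/\eps)e_1$ is a shear for small $\eps$, and on $Q$
$$
\psi\circ\Phi_2\circ\Phi_1(y)=\psi\Bigl(y+\chi(y)\,b\bigl(y_1/\eps+\alpha(y)G(y_1/\eps)\bigr)e_2\Bigr)+O(\eps).
$$
As $\eps\to0$ this converges weakly to $H(y,\alpha(y))$, while $\psi\circ\Phi_2$ converges weakly to $H(y,0)$. Both functions equal $\psi$ outside $Q$. Hence Lemma \ref{shear} yields
$$
\Bigl|\int_Q\bigl(H(y,\alpha(y))-H(y,0)\bigr)\,w\,dx\Bigr|\leq C_1(C^2+C)[w].
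$$
Letting $\alpha$ tend almost everywhere to the indicator function of $Q''\cap\{w>0\}$, then of $Q''\cap\{w<0\}$, we obtain $h_0\|w\|_{L^1(Q'')}\leq2C_1(C^2+C)[w]$. Finitely many translates of $Q''$ cover $\T^d$, so $[\,\cdot\,]$ and $N$ are equivalent to the $L^1$ norm.

\subsection{The case $C=1$}

Now $N=[\,\cdot\,]$ on $E$, and shears do not increase $N$. The flow of a vector field $ge_i$ consists of shears. By the Lie product formula, which converges in $C^\infty$, the flow of any smooth vector field therefore does not increase $N$.

Let $\mathcal K$ be the set of smooth $\psi$ such that $|\int\psi w|\leq N(w)$ on $E$. By \eqref{upper}, the Hahn--Banach theorem and mollification, $N(w)=\sup_{\psi\in\mathcal K}\int\psi w$, and $\Lambda=\frac12\sup_{\mathcal K}(\max\psi-\min\psi)$ is finite and positive. Thus $N(w)\leq\Lambda\|w\|_{L^1}$.

Conversely, let $0<\eps<\Lambda$ and take $\psi\in\mathcal K$ with $\max\psi=-\min\psi>\Lambda-\eps$. Given $w\in E$, choose finitely many disjoint small closed balls in $\{w\neq0\}$ which carry all but $\eps$ of $\int|w|$. There is a finite product $\Theta$ of flows which sends the balls where $\pm w>0$ into $\{\pm\psi>\Lambda-\eps\}$. Indeed, one can shrink the balls and, since $d\geq2$, move them one at a time along paths avoiding the others. Then
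$$
N(w)\geq N(\Theta_\#w)\geq\int(\psi\circ\Theta)\,w\geq(\Lambda-\eps)(\|w\|_{L^1}-\eps)-\Lambda\eps .
$$
Hence $N=\Lambda\|\cdot\|_{L^1}$, and Theorem \ref{scalar} is proved. \hfill$\Box$

\section{Thin simple waves and diffraction}\label{secwaves}

In this section we assume that the system has a curved genuinely nonlinear mode at $c$ and is locally stable in $N$, with constants $p,R,T,C$. The two limits computed below correspond to the two terms of the linearized Khokhlov--Zabolotskaya equation, which is classical in nonlinear geometric optics (see \cite{H}).

\subsection{Scaling}

The conditions on $\xi$ are open and invariant under positive dilations, so we can take $\xi\in\Z^d$. We choose $\zeta\in\Z^d$ such that
$$
\beta=\tfrac12D_\xi^2\lambda(c,\xi)(\zeta,\zeta)\neq0 .
$$
Since $\lambda$ is homogeneous of degree one, $\zeta$ is not parallel to $\xi$. Let $\mathbf g=D_\xi\lambda(c,\xi)$ be the group velocity, so that $\mathbf g\cdot\xi=\lambda(c,\xi)$, and set
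$$
A(u)=M(u,\xi)-(\mathbf g\cdot\xi)I,\qquad B(u)=M(u,\zeta)-(\mathbf g\cdot\zeta)I,
$$
with $A_0=A(c)$ and $B_0=B(c)$. By genuine nonlinearity, the integral curve of the eigenvector field through $c$ can be parametrized by the eigenvalue of $A$:
$$
A(\Gamma(\omega))\Gamma'(\omega)=\omega\,\Gamma'(\omega),\qquad\Gamma(0)=c .
$$
We normalize $r=\Gamma'(0)$, and let $l$ be the row vector with $lA_0=0$ and $lr=1$. For small $a$, the matrix $A_0+aB_0$ has the eigenvalue $\beta a^2+O(a^3)$, with an eigenvector $r+O(a)$. Expanding to first order, we find a vector $r_1$ such that
\begin{equation}\label{r1}
B_0r=A_0r_1 .
\end{equation}

Our small parameter is the thickness $\ell$ of the waves. We set
$$
\gamma=\frac1{2p},\qquad\delta=\ell^{1-\gamma},\qquad\eta=\lfloor\ell^{-1/2-\gamma/4}\rfloor,\qquad\eps=\eta\ell .
$$
Here $\delta$ will be an amplitude and $\eta$ a transverse frequency. As $\ell\to0$,
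\begin{equation}\label{scales}
\delta,\quad\eps,\quad\eps^2/\delta,\quad\ell/\delta,\quad\ell/\eps^2,\quad\delta\ell^{1/p-1}\quad\text{all tend to }0 .
\end{equation}
In this section all other data are fixed before $\ell\to0$, and the constants in $O(\cdot)$ may depend on them.

We use the variables
$$
s=t/\ell,\qquad X=\xi\cdot(x-t\mathbf g)/\ell,\qquad y=\zeta\cdot(x-t\mathbf g).
$$
For $u=U(s,X)$ and $w=W(s,X)e^{i\eta y}$, equations \eqref{law} and \eqref{linear} become $U_s+A(U)U_X=0$ and
\begin{equation}\label{W}
W_s+(A(U)W)_X+i\eps B(U)W=0 .
\end{equation}
We solve these equations for $X\in\R$. As long as $U-c$ and $W$ are supported in $|X|<\pi/\ell$, their $2\pi/\ell$-periodic extensions give solutions on $\T^d$. Accordingly, for $W\in C_c^\infty(\R;\C^n)$ we set
$$
[W]_\ell=\Bigl[\,\sum_{j\in\Z}W\Bigl(\frac{\xi\cdot x+2\pi j}{\ell}\Bigr)e^{i\eta\zeta\cdot x}\Bigr].
$$
The function in brackets has zero mean, because $\xi$ and $\zeta$ are independent. For the same reason the seminorm $[\,\cdot\,]_\ell$ is invariant under translations in $X$. It is positive if $W\neq0$ is supported in $|X|<\pi/\ell$.

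Let $Y$ be the space of functions $\vf=F'$ with $F\in H^1(\R;\C)$, normed by $\|\vf\|_Y=\|F\|_{H^1}$.

\begin{defi}
Let $L=(L_\ell)$ be a family of uniformly bounded operators on $L^2(\R;\C^n)$.

i) $L$ has \emph{cost} $\Lambda$ if it preserves $C_c^\infty$, enlarges supports by a distance $o(1/\ell)$, and if, for each $a<\pi$ and all small enough $\ell$, we have $[L_\ell W]_\ell\leq\Lambda[W]_\ell$ for all smooth $W$ supported in $|X|\leq a/\ell$.

ii) $L$ \emph{reduces to} a bounded operator $L_0$ on $Y$ if
$$
\sup_{\|\vf\|_Y\leq1}\|L_\ell(\vf r)-(L_0\vf)r\|_{L^2}\to0\qquad\text{as }\ell\to0 .
$$
\end{defi}

Costs add under sums and differences, and multiply under products. Reduction is compatible with the same operations. Translations have cost $1$, and convolution with $\kappa\in C_c^\infty$ has cost $\|\kappa\|_{L^1}$.

\subsection{Compression and expansion by a simple wave}

Let $\Phi=\id+g$ be a diffeomorphism of $\R$ with $g\in C_c^\infty$. For $0\leq s\leq1/\delta$, the derivative of $\Phi_s=\id+\delta sg$ lies between two fixed positive constants. Define $\omega$ by $\omega(s,\Phi_s(X))=\delta g(X)$. Then $\omega_s+\omega\omega_X=0$, so $U=\Gamma(\omega)$ solves $U_s+A(U)U_X=0$. The function $U-c$ is supported in a fixed interval, and
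\begin{equation}\label{small}
|U-c|+|U_X|+|U_s|=O(\delta).
\end{equation}
Let $P_\Phi$ be the map $W(0)\mapsto W(1/\delta)$ defined by \eqref{W}.

\begin{lemme}\label{compress}
$P_\Phi$ has cost $C$ and reduces to $\Phi_\#$.
\end{lemme}

\begin{pf}
The matrices $SA$ and $SB$ are real symmetric. By \eqref{small}, the energy $\int S(U)W\cdot\overline W\,dX$ therefore has logarithmic derivative $O(\delta)$. Hence the propagators of \eqref{W} between any two times in $[0,1/\delta]$ are uniformly bounded on $L^2$.

The speed of propagation is bounded and $1/\delta=o(1/\ell)$. On $\T^d$ the wave lasts for a time $\ell/\delta$, and $\|u-c\|_{W^{1,p}}=O(\delta\ell^{1/p-1})$. By \eqref{scales}, Lemma \ref{lin} applies for small $\ell$, which gives the cost.

Let $\vf^0=(F^0)'$, where by density we can take $F^0\in C_c^\infty$. Set $F=F^0\circ\Phi_s^{-1}$ and $\vf=F_X$. Then $\|F(s)\|_{H^1}=O(\|\vf^0\|_Y)$ and
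$$
F_s+\omega\vf=0,\qquad\vf_s+(\omega\vf)_X=0,\qquad\vf(1/\delta)=\Phi_\#\vf^0 .
$$
Moreover
$$
(\Gamma'(\omega)\vf)_s+(A(U)\Gamma'(\omega)\vf)_X=\Gamma'(\omega)\bigl(\vf_s+(\omega\vf)_X\bigr)+\Gamma''(\omega)\vf\,(\omega_s+\omega\omega_X)=0 .
$$
Inserting $\widetilde W=\Gamma'(\omega)\vf-i\eps Fr_1$ in the left-hand side of \eqref{W} thus leaves
$$
i\eps\bigl(B(U)\Gamma'(\omega)-A(U)r_1+\omega r_1\bigr)\vf-i\eps A(U)_X\,r_1F+\eps^2B(U)r_1F .
$$
By \eqref{r1} and \eqref{small}, this has $L^2$ norm $O(\eps\delta+\eps^2)\|\vf^0\|_Y$. We also have $\|\widetilde W-\vf r\|_{L^2}=O(\delta+\eps)\|\vf^0\|_Y$ at all times. Duhamel's formula on $[0,1/\delta]$ gives
$$
\|P_\Phi(\vf^0r)-(\Phi_\#\vf^0)r\|_{L^2}=O(\delta+\eps+\eps^2/\delta)\,\|\vf^0\|_Y ,
$$
and we conclude by \eqref{scales}.
\end{pf}

\subsection{Diffraction and polarization}

When $U=c$, the propagator $V(s)$ of \eqref{W} is the Fourier multiplier with symbol $\exp(-is(kA_0+\eps B_0))$. This matrix is unitary for the scalar product defined by $S(c)$. For $\sigma\geq0$ we let $D_\sigma$ be the scalar multiplier with symbol $e^{-i\beta\sigma/k}$. It is an isometry of both $L^2$ and $Y$.

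\begin{lemme}\label{diffract}
i) $V(\sigma/\eps^2)$ has cost $C$ and reduces to $D_\sigma$.

ii) The operator $\Pi=\eps^{1/2}\int_0^{\eps^{-1/2}}V(s)\,ds$ has cost $C$. If $K$ is the convolution with some $\kappa\in C_c^\infty(\R;\C)$ of integral zero, then $\Pi K$ converges in the operator norm of $L^2$ to $W\mapsto K(lW)\,r$.
\end{lemme}

\begin{pf}
The times involved are $o(1/\ell)$ by \eqref{scales}, so both costs follow from Lemma \ref{lin} with $u=c$.

For $|k|\geq\eps^{1/4}$, the matrix $kA_0+\eps B_0$ has the eigenvalue $\beta\eps^2/k+O(\eps^3/k^2)$, with an eigenvector $r+O(\eps/|k|)$. The symbol of $V(\sigma/\eps^2)$ therefore maps $r$ to $e^{-i\beta\sigma/k}r+O(\eps^{1/2})$. The part of $\vf$ with frequencies $|k|<\eps^{1/4}$ has $L^2$ norm at most $\eps^{1/4}\|\vf\|_Y$. This proves {\it i)}.

For $s\leq\eps^{-1/2}$, the symbol of $V(s)$ is $e^{-iskA_0}+O(\eps^{1/2})$, uniformly in $k$. The matrix $A_0$ is diagonalizable with real eigenvalues, and $rl$ is the spectral projection onto its kernel. So the symbol of $\Pi$ is $rl+O(\eps^{1/2}(1+|k|^{-1}))$. Since $\hat\kappa(k)=O(\min(1,|k|))$, we obtain {\it ii)}.
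\end{pf}

\subsection{A bound on eigenvalues}

The errors above are small in $L^2$, which says nothing about their size in $N$. The next statement avoids this difficulty by testing the norm on an exact eigenfunction. We use the following fact (see \cite[Chapter IV, \S3]{Ka}): if bounded operators converge in norm to a compact operator, then each nonzero eigenvalue of the limit is a limit of eigenvalues.

\begin{prop}\label{eigen}
Let $\Phi,\Psi$ be diffeomorphisms of $\R$ equal to the identity outside a compact set, and let $\sigma\geq0$, $h\in\R$. Let $K$ be the convolution with $\kappa\in C_c^\infty(\R;\C)$, where $\int\kappa=0$ and $\|\kappa\|_{L^1}=1$. Then all the eigenvalues of
\begin{equation}\label{L0}
L_0=K(\Psi_\#-I)\,\tau_hD_\sigma\,(\Phi_\#-I)K
\end{equation}
on $L^2(\R;\C)$ have modulus at most $4C^4$.
\end{prop}

\begin{pf}
The operator $L_0$ is compact, since $\Psi_\#-I$ produces functions supported in a fixed interval, and $K$ is Hilbert--Schmidt on such functions. By Lemmas \ref{compress} and \ref{diffract}, the family
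$$
L_\ell=K(P_\Psi-P_{\id})\,\tau_hV(\sigma/\eps^2)\,(P_\Phi-P_{\id})\,\Pi K
$$
has cost $4C^4$. Since $K$ is bounded from $L^2$ to $Y$, the same lemmas show that $L_\ell$ converges in operator norm to the compact operator $W\mapsto L_0(lW)\,r$.

If $\mu\neq0$ is an eigenvalue of $L_0$, there are thus $\mu_\ell\to\mu$ and $W_\ell\neq0$ in $L^2$ with $L_\ell W_\ell=\mu_\ell W_\ell$. In particular $W_\ell$ lies in the range of $K(P_\Psi-P_\id)$. Now the difference of the two solutions which define $P_\Psi$ and $P_\id$ solves the constant coefficient equation, with zero datum and a source supported in a fixed interval. Hence $W_\ell$ is smooth and supported in $|X|=O(1/\delta)=o(1/\ell)$. It follows that $[W_\ell]_\ell>0$ and
$$
|\mu_\ell|\,[W_\ell]_\ell=[L_\ell W_\ell]_\ell\leq4C^4[W_\ell]_\ell .
$$
Letting $\ell\to0$ gives $|\mu|\leq4C^4$.
\end{pf}

\section{The case of systems: Theorem \ref{main} and corollaries}\label{secproof}

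It remains to show that the operators \eqref{L0} have arbitrarily large eigenvalues. We first treat a periodic version and then localize it.

\subsection{Amplification by periodic diffeomorphisms}

Let $\mathcal D$ be the set of diffeomorphisms of $\R$ which commute with the translation by $2\pi$ and are the identity near $2\pi\Z$. For $\Phi,\Psi\in\mathcal D$, expand
\begin{equation}\label{ab}
(\Phi_\#-I)e^{iX}=\sum_ka_ke^{ikX},\qquad e^{i\Psi(X)}-e^{iX}=\sum_kb_ke^{ikX}.
\end{equation}
The coefficients decay rapidly, and $a_0=0$. We set
$$
m(\sigma,h)=\sum_{k\neq0}a_k\overline{b_k}\,\gamma_k(\sigma,h),\qquad\gamma_k(\sigma,h)=e^{-i(\beta\sigma/k+kh)} .
$$

\begin{lemme}\label{primes}
The numbers $m(\sigma,h)$, for $\Phi,\Psi\in\mathcal D$, $\sigma\geq0$ and $h\in\R$, form an unbounded set.
\end{lemme}

The series that we shall meet is a relative of $\sum k^{-1}\sin(\sigma/k)$, which Hardy and Littlewood \cite{HL} proved to be unbounded. Thanks to the extra parameter $h$, the classical method of Riesz products gives a short direct argument.

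\begin{pf}
Write $c_k=a_k\overline{b_k}$. We first show that, for any finite set $\mathcal P$ of prime numbers,
\begin{equation}\label{sidon}
\sum_{q\in\mathcal P}|c_q|\leq2\sup_{\sigma\geq0,\,h}|m(\sigma,h)| .
\end{equation}
Let $\langle\cdot\rangle$ denote the mean value over $h\in[0,2\pi]$ and $\sigma\in[0,\infty[$. Given complex numbers $z_q$ of modulus one, consider
$$
\mathcal R=\prod_{q\in\mathcal P}\bigl(1+\mathrm{Re}\,(z_q\overline{\gamma_q})\bigr)\geq0 .
$$
This is a linear combination of the characters $\prod\gamma_q^{n_q}$ with $n_q\in\{0,\pm1\}$. In lowest terms, the denominator of $\sum n_q/q$ is the product of the primes with $n_q\neq0$. So such a character is constant only if all $n_q$ vanish, and $\langle\mathcal R\rangle=1$. It equals $\gamma_k$ only if $|k|$ is that product and $k=\sum n_qq$. A product of two or more distinct primes exceeds their sum, so this forces $k=\pm q$ with a single prime involved. Therefore
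$$
\tfrac12\Bigl|\sum_{q\in\mathcal P}(z_qc_q+\overline{z_q}\,c_{-q})\Bigr|=|\langle m\mathcal R\rangle|\leq\sup|m| .
$$
Choose $z_q=e^{i\vartheta}z_q^0$ with $z_q^0c_q=|c_q|$. Multiplying the sum by $e^{-i\vartheta}$ and averaging in $\vartheta$ gives \eqref{sidon}.

We now choose the diffeomorphisms. Let $\Phi_*$ and $\Psi_*$ be the nondecreasing maps of $[0,2\pi]$ which are the identity outside $[\pi/2,3\pi/2]$ and satisfy
$$
\Phi_*=\pi\ \text{ on }[\tfrac\pi2,\tfrac{3\pi}2],\qquad\Psi_*=\tfrac\pi2\ \text{ on }[\tfrac\pi2,\pi[,\qquad\Psi_*=\tfrac{3\pi}2\ \text{ on }[\pi,\tfrac{3\pi}2].
$$
The coefficients associated with $\Phi_*$ are
$$
a_k^*=\frac1{2\pi}\int_0^{2\pi}e^{iX}\bigl(e^{-ik\Phi_*(X)}-e^{-ikX}\bigr)dX=\frac{(-1)^{k+1}}\pi+O(1/k).
$$
The periodic function $e^{i\Psi_*}-e^{iX}$ is piecewise smooth, and continuous except for a jump of modulus $2$ at $\pi$. Its coefficients thus satisfy $|b_k^*|=1/(\pi k)+O(1/k^2)$ as $k\to+\infty$. Hence $|a_q^*b_q^*|=1/(\pi^2q)+O(1/q^2)$, and the sum of these numbers over all primes is infinite.

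Finally, $\Phi_*$ and $\Psi_*$ are almost everywhere limits of elements of $\mathcal D$, and each coefficient passes to the limit by dominated convergence. So the left-hand side of \eqref{sidon} can be made arbitrarily large.
\end{pf}

\subsection{Localization}

\begin{lemme}\label{local}
There is an absolute constant $c_0>0$ such that, for all $\Phi,\Psi\in\mathcal D$, $\sigma\geq0$ and $h\in\R$ with $m=m(\sigma,h)\neq0$, the number $c_0m$ is a limit of eigenvalues of operators of the form \eqref{L0}.
\end{lemme}

\begin{pf}
Fix an even probability density $\kappa\in C_c^\infty(\R)$ whose Fourier transform vanishes at all nonzero integers, for instance a mollification of $(2\pi)^{-1}{\bf 1}_{[-\pi,\pi]}$. Let $K_*$ be the convolution with $\kappa$, and $\chi$ the multiplication by ${\bf 1}_{[0,2\pi]}$. Then $K_*\chi$ and $\chi K_*$ are compact, and $K_*\chi K_*$ is a nonzero, nonnegative self-adjoint operator. Let $c_0$ be its largest eigenvalue.

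For an integer $J\geq1$, let $\Phi^J$ and $\Psi^J$ be equal to $\Phi$ and $\Psi$ on $[0,2\pi J]$, and to the identity elsewhere. Let $K_J$ be the convolution with $J^{-1}\kappa(X/J)e^{iX}$, a kernel with integral $0$ and $L^1$ norm $1$. Let $L_0^J$ be the operator \eqref{L0} built from $\Phi^J$, $\Psi^J$ and $K_J$.

Write $g_J(X)=J^{-1/2}g(X/J)$. The map $\mathcal U_Jg=g_Je^{iX}$ is unitary on $L^2(\R)$, and $K_J\mathcal U_J=\mathcal U_JK_*$. Hence
$$
\mathcal U_J^{-1}L_0^J\,\mathcal U_J=K_*Z_JK_*,\qquad Z_J=\mathcal U_J^{-1}(\Psi^J_\#-I)\,\tau_hD_\sigma\,(\Phi^J_\#-I)\,\mathcal U_J .
$$
The operators $Z_J$ are uniformly bounded and satisfy $Z_J=\chi Z_J\chi$.

We claim that $Z_J$ converges weakly to $m\chi$. It is enough to test this on $g,\tilde g\in C_c^\infty(]0,2\pi[)$. The adjoint of $\Psi_\#$ is the composition with $\Psi$, and $\Phi$ and $\Psi$ move points by at most $2\pi$. So \eqref{ab} gives, with errors $O(1/J)$ in $L^2$,
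$$
(\Phi^J_\#-I)\,\mathcal U_Jg\simeq\sum_{k\neq0}a_k\,g_Je^{ikX},\qquad(\Psi^J_\#-I)^*\,\mathcal U_J\tilde g\simeq\sum_kb_k\,\tilde g_Je^{ikX}.
$$
The symbol of $\tau_hD_\sigma$ is bounded, and continuous at each integer $k\neq0$. Hence $\tau_hD_\sigma(g_Je^{ikX})-\gamma_k(\sigma,h)g_Je^{ikX}$ tends to $0$ in $L^2$. The scalar product of $g_Je^{ikX}$ and $\tilde g_Je^{ik'X}$ equals $(g,\tilde g)$ if $k=k'$, and tends to $0$ otherwise. Since $(a_k)$ and $(b_k)$ are summable, $(Z_Jg,\tilde g)$ tends to $m\,(g,\tilde g)$, as claimed.

By compactness, $K_*Z_JK_*=(K_*\chi)Z_J(\chi K_*)$ then converges in norm to $mK_*\chi K_*$, which has the eigenvalue $c_0m$.
\end{pf}

\subsection{Proof of Theorem \ref{main}}

Suppose that the system is locally stable at $c$ in some norm, with constant $C$. Proposition \ref{eigen} and Lemma \ref{local} give
$$
c_0\,|m(\sigma,h)|\leq4C^4
$$
for all $\Phi,\Psi\in\mathcal D$, $\sigma\geq0$ and $h\in\R$. This contradicts Lemma \ref{primes}. \hfill$\Box$

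\subsection{Proof of Corollaries \ref{euler} and \ref{commute}}

The isentropic Euler equations are symmetrized by the Hessian of the energy. The eigenvalue $\mathbf v\cdot\xi+\sqrt{P'}\,|\xi|$ is simple, and it is genuinely nonlinear when $(\rho\sqrt{P'})'\neq0$, that is, when $\rho P''+2P'\neq0$. Its Hessian in $\xi$ has rank $d-1\geq1$. This proves Corollary \ref{euler}.

For Corollary \ref{commute}, let $\lambda_1<\dots<\lambda_n$ be the eigenvalues of $M(c,\xi)$. Given $\zeta\in\R^d$, let $(b_{ij})$ be the matrix of $M(c,\zeta)$ in a basis of eigenvectors of $M(c,\xi)$ which is orthonormal for $S(c)$. This matrix is symmetric. Theorem \ref{main} and the second order perturbation formula give
$$
0=D^2_\xi\lambda_i(c,\xi)(\zeta,\zeta)=2\sum_{j\neq i}\frac{b_{ij}^2}{\lambda_i-\lambda_j},\qquad1\leq i\leq n .
$$
For $i=n$ all the terms are nonnegative, so $b_{nj}=0$ for $j\neq n$. Continuing with $i=n-1,\dots,2$, we find that $(b_{ij})$ is diagonal. The basis does not depend on $\zeta$, so the matrices $M(c,\zeta)$ commute. \hfill$\Box$

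\section{Extension to irrotational flows and to Wasserstein distances}\label{secext}

Corollary \ref{euler} owes nothing to vorticity or to the instability of shear layers. Consider the equations of potential flow,
\begin{equation}\label{pot}
\partial_t\rho+\mathrm{div}(\rho\mathbf v)=0,\qquad\partial_t\mathbf v+\nabla\bigl(\tfrac12|\mathbf v|^2+e'(\rho)\bigr)=0,
\end{equation}
where $e''(\rho)=P'(\rho)/\rho$. We work near a state $c=(\bar\rho,0)$ at which $P$ satisfies the conditions of Corollary \ref{euler}.

\begin{theo}
System \eqref{pot} is not locally stable at $c$ in any norm, even if the norm is only defined on the irrotational elements of $E$ and \eqref{stab} is only required of irrotational solutions.
\end{theo}

\begin{pf}
Near $c$ the system is symmetrized by the Hessian of $\frac12\rho|\mathbf v|^2+e(\rho)$, and its acoustic mode is curved and genuinely nonlinear. The simple waves of Section \ref{secwaves} are irrotational, since their velocity is parallel to $\xi$ and depends on $x$ only through $\xi\cdot x$.

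Both \eqref{pot} and its linearization at any solution keep the curl of the velocity constant in time. Hence Lemma \ref{lin} remains valid for irrotational $u$ and $w$, and each factor of $L_\ell$ preserves irrotational perturbations. For the same reason, the range of $P_\Psi-P_\id$ consists of irrotational perturbations. The eigenfunction $W_\ell$ in Proposition \ref{eigen} is therefore irrotational. Thus the norm is only ever evaluated on irrotational fields, and the proof of Theorem \ref{main} applies.
\end{pf}

Since the constant in \eqref{stab} is arbitrary, Theorem \ref{main} and the first part of Theorem \ref{scalar} also apply to any distance which is comparable to a norm on the solutions considered. On densities of equal mass lying between two positive constants, the Wasserstein distance $W_2$ is comparable to the $\dot H^{-1}$ norm of the difference (see \cite{L,P}). This gives

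\begin{cor}
i) The equations of Corollary \ref{euler} are not locally stable for the sum of the $W_2$ distance between the densities and of any norm of the difference of the momenta.

ii) Let $f$ be as in Theorem \ref{scalar}, with $\Omega\subset\,]0,\infty[$. There is no constant $C$ such that $W_2(u(t),v(t))\leq C\,W_2(u(0),v(0))$ for all $t\geq0$ and all smooth solutions of equal mass.
\end{cor}

\begin{pf}
For {\it i)}, increase $p$ and decrease $R$ so that the densities stay between two positive constants, and apply Theorem \ref{main}. For {\it ii)}, replace $\Omega$ by a relatively compact open subset on which $f''$ still spans $\R^d$. Theorem \ref{scalar} would make the $\dot H^{-1}$ and $L^1$ norms equivalent, which they are not.
\end{pf}

Our results concern Lipschitz estimates for periodic solutions. They leave open H\"older estimates, as well as distances which are not comparable to any norm of $u-v$. The distances of \cite{BBL} are of the latter kind.

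\end{document}
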